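# 1-independent percolation on $\mathbb Z^2\times K_n$: the threshold is $4-2\sqrt3+e^{-\Theta(n)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falgas-Ravry and Pfenninger proved that the 1-independent critical probability of $\mathbb Z^2\times K_n$ tends to $4-2\sqrt3$. We show that this limit is never attained, and that
$$p_{1,c}(\mathbb Z^2\times K_n)=4-2\sqrt3+e^{-\Theta(n)}.$$
The same estimate holds when $K_n$ is replaced by an $n$-vertex weakly pseudorandom graph, with no condition on the degrees, by an $n$-vertex expander of large degree, or by a hypercube on $n$ vertices. The error term is a two-dimensional effect: for all these graphs it vanishes once $\mathbb Z^2$ is replaced by $\mathbb Z^3$.

**Keywords:** percolation, locally dependent random graphs, expanders, entropy

## 1 Introduction

### 1.1 Background

A random spanning subgraph of a graph $H$ is *1-independent* if vertex-disjoint sets of edges have independent states. Let $\mathcal M_{1,\ge p}(H)$ be the set of such models in which every edge is open with probability at least $p$. The critical probability $p_{1,c}(H)$ is the infimum of those $p$ for which every model in $\mathcal M_{1,\ge p}(H)$ almost surely has an infinite open cluster.

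These models arise from renormalisation [2, 9], and Balister and Bollobás [1] asked for their critical probabilities on lattices. Balister, Johnston, Savery and Scott [3] proved that $0.5551\le p_{1,c}(\mathbb Z^2)\le0.8457$ and that $\lim_d p_{1,c}(\mathbb Z^d)\le 0.5847$. Put
$$p_*=4-2\sqrt3=0.5358\ldots$$
A construction of Day, Falgas-Ravry and Hancock [5] gives $p_{1,c}(\mathbb Z^d\times G)\ge p_*$ for every finite graph $G$. Falgas-Ravry and Pfenninger [7] showed that it is asymptotically optimal for $\mathbb Z^2\times K_n$.

Their result extends to pseudorandom graphs. For $q=q(n)>0$, a sequence of $n$-vertex graphs $G_n$ is *weakly $q$-pseudorandom* if $e(G_n[U])=q|U|^2/2+o(qn^2)$ uniformly in $U$. They proved that $p_{1,c}(\mathbb Z^2\times G_n)\to p_*$ provided $qn\gg\log n$, and they conjectured the same limit for the hypercubes $Q_N$. They gave no rate of convergence, and did not decide whether the limit is reached at a finite $n$.

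### 1.2 Contributions of this paper

Our main result sharpens both halves of the main theorem of [7].

**Theorem 1.1.** *There are constants $c,C>0$ such that, for all large $n$,*
$$p_*+e^{-Cn}\le p_{1,c}(\mathbb Z^2\times K_n)\le p_*+e^{-cn}.$$

The lower bound uses no property of $K_n$. Write $|G|$ for the number of vertices of $G$.

**Theorem 1.2.** *There is a constant $C$ such that $p_{1,c}(\mathbb Z^2\times G)\ge p_*+e^{-C|G|}$ for every finite graph $G$.*

Call $G$ a *$(D,\phi)$-expander* if $|G|\ge2$, its maximum degree is at most $D$, and at least $\phi D|U|$ edges leave each set $U$ with $|U|\le|G|/2$. Since $K_n$ is an $(n,1/2)$-expander, Theorem 1.1 follows from Theorem 1.2 and the next result.

**Theorem 1.3.** *For every $\phi>0$ there are $c,D_0>0$ with the following property. Let $G$ be a $(D,\phi)$-expander with $D\ge D_0$, or a hypercube of dimension at least $D_0$. Then*

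(i) $p_{1,c}(\mathbb Z^2\times G)\le p_*+e^{-c|G|}$;

(ii) $p_{1,c}(\mathbb Z^d\times G)=p_*$ *for every $d\ge3$.*

**Corollary 1.4.** *For every weakly pseudorandom sequence, $p_{1,c}(\mathbb Z^2\times G_n)=p_*+e^{-\Theta(n)}$, and $p_{1,c}(\mathbb Z^3\times G_n)=p_*$ for all large $n$.*

For hypercubes we obtain $p_{1,c}(\mathbb Z^2\times Q_N)=p_*+\exp(-\Theta(2^N))$, a quantitative form of the conjecture above. As $\mathbb Z^3\times Q_N\subseteq\mathbb Z^{N+3}$, part (ii) also strengthens the conjecture on high-dimensional lattices in [7]. By Theorem 1.2, the condition $d\ge3$ is best possible. We do not determine the optimal constant in the exponent, and we do not compute $D_0$.

### 1.3 Organisation of the paper

The key step is in Section 2. Under the hypotheses stated there, a barrier resembling the construction of [5] is crossed with probability $\Omega(p-p_*)$, however small $p-p_*$ is. Section 3 shows that every barrier resembles this construction locally. Section 4 transfers this information to whole copies of $G$. Section 5 proves the theorems. As in [7], our renormalisation treats the largest cluster in each copy of $G$ as a single site.

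### 1.4 Notation

Products are Cartesian. In $B\times G$, the *fibre* of $x$ is $\{x\}\times G$, and the edge $(x,v)(y,v)$ is the edge $xy$ *over* $v$. A *model* is an element of $\mathcal M_{1,\ge p_*}$, and $\omega$ denotes its random configuration. A *colouring* is a map from the vertices to $\{1,2,3\}$ that is constant on open clusters. A *random colouring* may depend on $\omega$ in any way.

Closeness of laws refers to total variation distance. We write $\mathrm{Ent}$, $I$ and $\mathrm{KL}$ for entropy, mutual information and relative entropy. The number $\theta=(3-\sqrt3)/2$ satisfies
$$\theta^2+(1-\theta)^2=p_*,\qquad \theta\sqrt{p_*}=1-p_*,\qquad \theta=\sqrt{p_*}\cos(\pi/6).$$

## 2 When left leaks into right

The graph $K_2\times H$ consists of a left and a right copy of $H$, joined by *rungs*. The construction of [5], in the form used in [7], is the following *extremal law*. Take independent variables $x_v\in\{+,-\}$ and $z_v\in\{0,1\}$ with $\mathbb P(x_v=+)=\theta$ and $\mathbb P(z_v=1)=\sqrt{p_*}$. Then:

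- the left copy of $uv$ is open iff $x_u=x_v$;
- the right copy of $uv$ is open iff $z_u=z_v=1$;
- the rung over $v$ is closed iff $(x_v,z_v)=(+,1)$.

Call a configuration *impossible* if it has probability zero under this law.

**Theorem 2.1.** *There are absolute constants $m,\delta_0,c_0>0$ with the following property. Let $H$ be a finite graph of minimum degree at least $2m^2$, and let $p\ge p_*$. Consider a model in $\mathcal M_{1,\ge p}$ on a graph containing $K_2\times H$, and an event $\mathcal L$. Suppose that:*

(L1) *There are random variables $x_v,z_v$ such that, for each edge $uv$ of $H$, the joint law of $x_u,z_u,x_v,z_v$ and $\omega|_{K_2\times uv}$ is $\delta_0$-close to the extremal law.*

(L2) *For each $O\subseteq V(H)$ with $|O|\le m$ there is an event $\mathcal E_O$ of probability at least $10^{-m}$, determined by the edges with no end in $K_2\times(V(H)\setminus O)$. On $\mathcal E_O$ the rungs over $O$ are closed, and any open path in $K_2\times H$ between the two copies of $O$ forces $\mathcal L$.*

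*Then $\mathbb P(\mathcal L)\ge c_0(p-p_*)$.*

We shall read off exactly independent labels from disjoint trees in $H$. Each deviation from the extremal rules then wastes edge probability, creates a leak, or is a reading error. Enlarging the trees makes reading errors negligible compared with the other deviations.

An absolute constant $J$ is chosen at the end of the proof, and $m$ bounds the orders of all trees used. Constants $c,C$ do not depend on $J$ or $m$. We take $\delta_0$ small in terms of $m$.

### 2.1 Reading labels from trees

First, for any tree $T\subseteq H$ with at most $m$ vertices, $\omega|_{K_2\times T}$ is $O_m(\delta_0)$-close to the extremal law. To see this, choose distinct neighbours $v^*\notin T$ of the vertices $v\in T$, and condition on all rungs over the $v^*$ being closed. This does not change the law on $K_2\times T$. The pairs of copies of $vv^*$ are independent for different $v$. By (L1), up to error $O_m(\delta_0)$ they reveal $(x_v,z_v)$ and have the correct law.

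Give each injective homomorphism $T\to H$ its probability under the stationary $T$-indexed random walk. Write $\langle\cdot\rangle$ for the sum with these weights. An embedding of a subtree extends injectively with probability at least $1/2$. So if a nonnegative quantity depends only on a subtree, passing from the subtree to $T$ multiplies its weighted sum by a factor in $[1/2,1]$.

Let $D_0$ be the path $a'\,a\,r\,b\,b'\,b''$, rooted at $r$. Its *seeds* are the edges $aa'$ and $b'b''$. An embedded $D_0$ is *primed* if:

- both copies of each seed are open, and the rungs over the ends of the seeds are closed;
- the rung over $b$ and the right copy of $bb'$ are open.

This event has probability at least $c$ and does not involve the root. Form $D_{j+1}$ from $D_j$ by adding a new neighbour of the root and attaching two copies of $D_j$ to it by their roots.

For a side $i\in\{L,R\}$, define the *label* $X_j^i$ using open paths in $K_2\times D_j$ that start at the $i$-copy of the root and avoid its other copy. The label is $+$ if such a path reaches the left copy of a seed. Otherwise it is $-$ if such a path reaches the right copy of a seed, and $0$ if no seed is reached.

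Probabilities involving labels are always conditional on all copies of $D_0$ being primed. Under the extremal law this conditioning gives $X^L_j=x_r$, while $X_j^R$ is $-$ if $z_r=1$ and $0$ otherwise.

Let $T^\circ$ be $D_0$ with an extra leaf at the root, and set
$$\delta=\big\langle\mathbb P(\omega|_{K_2\times T^\circ}\text{ is impossible})\big\rangle,\qquad \Delta_j=\sum_i\big\langle\mathbb P(X^i_{j+1}\ne0,\ X^i_j=0)\big\rangle .$$
The probability defining $\delta$ is unconditioned. The event below is impossible when $D_0$ is primed, so
$$\big\langle\mathbb P(X_0^i=0\text{ and the $i$-copy of the edge to the extra leaf is open})\big\rangle\le C\delta. \tag{2.1}$$

Let $T_j$ be an edge $uv$ with two copies of $D_j$ at each end. Use one copy to label the left vertex and the other to label the right vertex. The four labels are independent, and the four edges of $K_2\times uv$ still have probability at least $p$. For an embedded $T_j$, define three quantities.

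The *waste* $w_j$ is the sum of the probabilities of eight events, two of each of these kinds:

- a copy of $uv$ is closed although its ends have the same nonzero label;
- the rung over $u$ or $v$ is closed although its ends do not have opposite nonzero labels;
- the left copy of $u$ or $v$ has label $0$;
- the right copy of $u$ or $v$ has label $+$.

The *error* $e_j$ is the sum, over both copies of $uv$, of the probability that the copy is open and has an end labelled $0$.

The *leak* $\ell_j$ is the probability that an open path in $K_2\times T_j$ joins the left copy of some seed to the right copy of some seed.

Note that $w_j=O_m(\delta_0)$.

### 2.2 Proof of Theorem 2.1

**Lemma 2.2.** *For every embedded $T_j$ with $j\le J$, we have $p-p_*+w_j\le C(e_j+\ell_j)$.*

*Proof.* For $y\in\{u,v\}$, let $a_y,b_y,d_y$ be the probabilities of the left labels $+,-,0$. Let $a'_y,b'_y$ be those of the right labels $-,+$. These five numbers are close to $\theta,1-\theta,0,\sqrt{p_*},0$. Let $w_L,w_R,w_u,w_v$ be the waste terms of the four edges, and put $E=e_j+\ell_j$. By independence,
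$$a_ua_v+b_ub_v\ge p+w_L-E,\qquad a'_ua'_v+b'_ub'_v\ge p+w_R-E,$$
$$a_ya'_y+b_yb'_y\le1-p-w_y+E.$$

Put $a=\sqrt{a_ua_v}$, $b=\sqrt{b_ub_v}$, $a'=\sqrt{a'_ua'_v}$ and $d=d_u+d_v$. Cauchy–Schwarz gives $a+b\le1-d/2$. The first inequality therefore gives $a^2+(1-a)^2\ge p_*+w_L+cd-E$. Hence
$$a\ge\theta+c(w_L+d)-CE.$$
The second inequality gives
$$a'\ge\sqrt{p_*}+cw_R-C(E+w_j^2).$$
Averaging the third over $y$ and using AM–GM gives
$$1-p\ge aa'+c(b'_u+b'_v+w_u+w_v)-E\ge1-p_*+cw_j-C(E+w_j^2).$$
Since $w_j$ is small, its square can be absorbed. ∎

**Lemma 2.3.** *For $j\le J$:*

(a) $\langle e_j\rangle\le2\Delta_j+2\langle w_j^2\rangle$;

(b) $\Delta_j\le C\delta$;

(c) $\Delta_0+\dots+\Delta_{J-1}\le C(\langle w_J\rangle+\delta)$;

(d) $\delta\le C\langle w_j+e_j+\ell_j\rangle$;

(e) $\langle\ell_j\rangle\le O_m(\mathbb P(\mathcal L)+\delta_0\delta)$.

*Proof.* (a) Call a vertex of $K_2\times uv$ *informed* if its label is nonzero, or if its rung is open and leads to a nonzero label. Suppose a copy of $uv$ is open, its $u$-end has label $0$, and its $v$-end is informed. The tree used by the $u$-end, together with $v$ and both trees at $v$, is a copy of $D_{j+1}$. It gives the $u$-end a nonzero label. Such events, and those with $u$ and $v$ exchanged, contribute at most $2\Delta_j$.

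In every other error both ends are uninformed. These two events are independent, and each implies a waste event. They contribute at most $w_j^2$ on each side.

(b) If $X^i_{j+1}\ne0$ and $X^i_j=0$, then $X_0^i=0$ and the $i$-copy of the new edge at the root is open. Apply (2.1).

(c) The sum is at most $2\sum_i\langle\mathbb P(X^i_J\ne0,\ X_0^i=0)\rangle$. Consider this event at $u$ in $T_J$. A right label $+$ counts as waste. In all other cases, the independent label of $v$ on the same side agrees with that of $u$ with probability at least $0.3$. The edge between them is then either closed, which is waste, or open, which is covered by (2.1).

(d) Attach two copies of $D_j$ at each vertex of $T^\circ$. Priming them does not change the law on $K_2\times T^\circ$. If none of the six edges of $T^\circ$ has a waste, error or leak event, then the configuration obeys the extremal rules with states given by the labels.

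(e) Add a pendant edge at each end of each seed of $T_j$, and let $O$ be the set of new leaves. The event that $T_j$ is primed and leaks is independent of $\mathcal E_O$. Suppose both occur.

Each pendant edge has closed rungs over both ends. So both its copies are open unless its configuration is impossible. Hence $\mathcal L$ occurs unless both pendant edges $f,f'$ of some seed have impossible configurations.

Let $\delta(f)\le\delta_0$ be the probability that the configuration on $K_2\times f$ is impossible. Since $f$ and $f'$ are vertex-disjoint,
$$10^{-m}\,\mathbb P(\text{primed})\,\ell_j\le\mathbb P(\mathcal L)+\sum_{\text{seeds}}\delta(f)\delta(f').$$
Now sum over embeddings, using $\langle\delta(f)\rangle\le2\delta$. ∎

To finish, put $\ell=\max_{j\le J}\langle\ell_j\rangle$. Lemma 2.2 and (a) give, after absorbing $w_j^2$,
$$p-p_*+\langle w_j+e_j\rangle\le C(\Delta_j+\ell).\tag{2.2}$$
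Taking $j=J$ and using (b) and (c), we find some $j<J$ with $\Delta_j\le C(\delta+\ell)/J$. For this $j$, (2.2) and (d) give
$$p-p_*+\delta\le C\delta/J+C\ell.$$
Choose $J\ge2C$. Then $p-p_*+\delta\le2C\ell$. For small $\delta_0$, part (e) now gives $\ell=O_m(\mathbb P(\mathcal L))$. This proves Theorem 2.1. ∎

## 3 The local structure of barriers

In this section $B$ is a vertex, an edge or a square (a 4-cycle).

### 3.1 Admissible patterns and ideal laws

Suppose the vertices of $B$ have *types* $\mathsf T$ or $\mathsf S$. These stand for the two-state (left) and site (right) halves of the extremal law. An assignment of colours to $B$ is *admissible* if:

- every bichromatic edge joins a $\mathsf T$ to an $\mathsf S$;
- no $\mathsf S$ lies in two bichromatic edges;
- if two opposite edges are bichromatic, their $\mathsf T$-ends are adjacent.

Merging two colours preserves admissibility.

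The *rise* of a bichromatic edge is $+1$ from $\mathsf T$ to $\mathsf S$ and $-1$ in reverse. All other edges have rise $0$. An admissible square has zero or two bichromatic edges, and its rises sum to zero. A *height function* is a function $h$ whose increments are the rises. With two colours, a change of colour corresponds to a change in the parity of $h$.

**Lemma 3.1.** *Let $(u_i)$ and $(v_i)$ be the rails of a ladder of admissible squares, with height function $h$. Suppose $h(v_j)>\max_ih(u_i)$ for some $j$. Then $h$ is constant on each rail, and every edge $u_iv_i$ has rise $+1$.*

*Proof.* If $h(v_j)>\max_ih(u_i)$, then $v_j$ is the $\mathsf S$-end of the bichromatic edge $u_jv_j$. Hence $v_{j\pm1}$ have the same height as $v_j$. Continue by induction. ∎

Let $P$ be a path with two or three vertices. Consider a random configuration on $B\times P$ with labels $X(b,v)\in\{0,1,2,3\}$. For $B'\subseteq V(B)$, let $Z_v^{B'}$ record the labels and edge states inside $B'\times\{v\}$, and put $Z_v=Z_v^{V(B)}$. Call the law *ideal* if:

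(I1) the $Z_v$ are independent, and $Z_v^{B'}$ is independent of $Z_v^{V(B)\setminus B'}$ for all $v$ and $B'$;

(I2) every edge is open with probability at least $p_*$;

(I3) open fibre edges have nonzero labels at both ends, and no open path joins distinct nonzero labels.

**Lemma 3.2.** *In an ideal law, each $b$ has a dominant colour $g(b)$, with $\mathbb P(X(b,v)=g(b))\ge p_*$ for all $v$. The ends of the $g$-bichromatic edges can be given types so that $g$ is admissible and the following hold.*

(i) *Let $ts$ be bichromatic, with $t$ of type $\mathsf T$. Then $\{t,s\}\times P$ carries the extremal law, where $x_v=+$ means $X(t,v)=g(t)$ and $z_v=1$ means $X(s,v)\ne0$. Moreover $X(t,v)\neq0$, and the ends of a closed rung have labels $g(t)$ and $g(s)$.*

(ii) *If two opposite bichromatic edges are closed over $v$, the other two edges are open over $v$.*

*Proof.* The ends of a fibre edge have the same nonzero label with probability at least $p_*$. By independence, each end has a colour of probability at least $p_*$. These colours agree, because $x(1-y)+(1-x)y<1/2$ for $x,y>1/2$.

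Assume first that there are two colours. Let $g(t)\ne g(s)$, and let $uv$ be an edge of $P$. Let $a_y,b_y$ be the probabilities of the dominant and the other colour at $(t,y)$. Define $a'_y,b'_y$ likewise at $(s,y)$. Then
$$a_ua_v+b_ub_v\ge p_*,\qquad a'_ua'_v+b'_ub'_v\ge p_*,\qquad a_ya'_y+b_yb'_y\le1-p_*.$$
Let $a,b,a',b'$ be the geometric means over $y\in\{u,v\}$. Cauchy–Schwarz gives $a+b\le1$, $a'+b'\le1$ and $aa'+bb'\le1-p_*$.

The vectors $(a,b)$ and $(a',b')$ have length at least $\sqrt{p_*}$. As $a,a'>1/2$, this forces $a,a'\ge\theta$, so both arguments lie in $[0,\pi/6]$. Their inner product is therefore at least $p_*\cos(\pi/6)=1-p_*$.

Equality must hold. After possibly exchanging $t$ and $s$, the vectors are $(\theta,1-\theta)$ and $(\sqrt{p_*},0)$. Equality in $a+b\le1$ gives $(a_y,b_y)=(\theta,1-\theta)$ for both $y$. The third displayed inequality and $a'_ua'_v=p_*$ then give $(a'_y,b'_y)=(\sqrt{p_*},0)$. All the inequalities are tight, which proves (i). The type of an end is determined by whether its label can vanish.

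Now let $B$ be a square, and work over a single $v$. The label $X(t)$ takes both colours and is independent of $Z^{V(B)\setminus\{t\}}$. Also $ts$ is open whenever $X(s)=0$. By (I3), almost surely
$$X(s)=0\ \Longrightarrow\ s\text{ is not joined within }B-t\text{ to a nonzero label}.\tag{3.1}$$
By (i), this excludes a second bichromatic edge at $s$.

Suppose the opposite edge $t's'$ is bichromatic, with $s'$ adjacent to $s$. Whatever its orientation, $s'$ has a nonzero label or is joined to one at $t'$. By (3.1), $ss'$ is open only if $X(s)\ne0$. If $s'$ had type $\mathsf T$, then $ss'$ would have probability at most $\theta\sqrt{p_*}<p_*$. So $s'$ has type $\mathsf S$, and $g$ is admissible.

Each of $ss'$ and $tt'$ can now be open only if its ends have the same nonzero label. That event has probability exactly $p_*$, so the edge is open whenever it occurs. This proves (ii).

With three colours, any two bichromatic edges stay bichromatic under some merger of two colours, and mergers do not affect which labels vanish. Apply the two-colour case. For the labels of a closed rung, use both mergers that keep it bichromatic. ∎

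### 3.2 Two entropy estimates

**Lemma 3.3.** *Let $\mu$ be 1-independent, and let $\mathrm{KL}(\nu\|\mu)\le h$. Let $U$ be a random set of at most $u$ vertices, containing each given vertex with probability at most $\lambda$. For every integer $r\ge1$, the expected distance between the restrictions of $\nu$ and $\mu$ to the edges inside $U$ is at most $ru\lambda+\sqrt{h/r}$.*

*Proof.* Take $r$ independent copies of $U$. Each meets an earlier copy with probability at most $ru\lambda$. The others are disjoint, hence independent under $\mu$, so their relative entropies sum to at most $h$. Apply Pinsker's inequality and Cauchy–Schwarz. ∎

Conditioning on a random variable $F$ increases the expected relative entropy by at most $\mathrm{Ent}(F)$.

The second estimate is the pinning inequality of Montanari [10] and Raghavendra and Tan [11]. Let $Z=(Z_w)_{w\in V}$, $R$ and $F$ take finitely many values. Let $\Pi$ consist of $j$ independent uniform elements of $V$, where $j$ is uniform in $\{0,\dots,s-1\}$. The chain rule gives
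$$\mathbb E_\Pi\frac1{|V|}\sum_{w\in V}I(R;Z_w\mid F,Z_\Pi)\le\frac{I(R;Z\mid F)}s.\tag{3.2}$$

### 3.3 Fibres of large degree

For a model $\mu$ on $B\times G$, let $\rho(b,v)$ be the $\mu$-probability that two distinct, uniformly chosen fibre edges at $(b,v)$ are both open. Under the extremal law this is $\theta^3+(1-\theta)^3=0.303\ldots$ on the left and $p_*^{3/2}=0.392\ldots$ on the right.

Give $(b,v)$ type $\mathsf S$ if $\rho(b,v)>0.35$, and type $\mathsf T$ otherwise. Types are deterministic. Given a colouring, the *local colour* $g(b,v)$ is the colour of at least $52\%$ of the fibre neighbours of $(b,v)$, if there is one.

**Proposition 3.4.** *For all $\phi,\varepsilon>0$ there are $\gamma,D_1>0$ with the following property. Let $G$ have $n$ vertices and all degrees in $[\phi D,D]$, where $D\ge D_1$. Let $\omega$ follow a model $\mu$ on $B\times G$, possibly conditioned on an event of probability at least $e^{-\gamma n}$. Let $\sigma$ be a random colouring.*

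*Then there are labels $X(b,v)\in\{0,\sigma(b,v)\}$ and a random variable $F$ such that, for a uniformly random edge $uv$, the following holds with probability at least $1-\varepsilon$. The law of $(\omega,X)$ on $B\times uv$ given $F$ is $\varepsilon$-close to an ideal law for which, for all $b$ and $w\in\{u,v\}$:*

(a) *at least $53\%$ of the fibre neighbours of $(b,w)$ have the dominant colour of $b$;*

(b) *$\rho(b,w)<0.31$ if $b$ is the $\mathsf T$-end of a bichromatic edge, and $\rho(b,w)>0.39$ if it is the $\mathsf S$-end.*

*In particular, $g(\cdot,u)=g(\cdot,v)$, and this pattern is admissible.*

*Proof.* Consider any sequence of instances with $D\to\infty$ and $\gamma\to0$.

*Labels.* For $A\subseteq V(G)$, put $X(b,v)=\sigma(b,v)$ if $(b,v)$ has an open fibre edge to $\{b\}\times A$, and $X(b,v)=0$ otherwise. Take $A$ random with density $D^{-1/2}$. A random fibre edge at a given vertex is then open while that vertex has label $0$ with probability at most
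$$\max_d\frac d{\phi D}(1-D^{-1/2})^d=o(1).$$
So we can fix $A$ with $|A|=O(n/\sqrt D)$ such that (I3) holds over a random edge with probability $1-o(1)$. Let $Y=\sigma|_{B\times A}$, and define $Z_v$ and $Z_v^{B'}$ as before.

*Conditioning.* We use an entropy increment argument, as in [12]. Let
$$\Phi(s)=\min_{|U|\le s}\frac1n\sum_v\mathrm{Ent}(Z_v\mid Y,Z_U).$$
This function is bounded and nonincreasing. Put $s_i=K^i\lceil n(\gamma+D^{-1/2})\rceil$, where $K\to\infty$ so slowly that $s_K=o(n)$. Some $i<K$ has $\Phi(s_i)-\Phi(s_{i+1})=o(1)$.

Let $U$ attain $\Phi(s_i)$, and put $F=(Y,Z_U)$ and $s=s_{i+1}-s_i$. The law of $\omega$ given $F$ has expected relative entropy $o(s)$ with respect to $\mu$. Also
$$\frac1n\sum_wI(Z_w;Z_\Pi\mid F)=o(1)\qquad\text{whenever }|\Pi|\le s.\tag{3.3}$$

*Independence.* If each $Z'_w$ is a function of $Z_w$, then
$$I(R;Z'_w\mid F)\le I(Z_w;Z_\Pi\mid F)+I(R;Z'_w\mid F,Z'_\Pi).\tag{3.4}$$
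We apply this twice, bounding the two terms by (3.3) and (3.2).

First take $Z'=Z^{B'}$ and $R=Z^{V(B)\setminus B'}$. Given $Y$, these are functions of vertex-disjoint sets of edges. Such sets are independent under $\mu$, so $I(R;Z'\mid F)=o(s)$. The average of (3.4) over $w$ is thus $o(1)$.

Next take a random path on three vertices, starting with a uniformly random directed edge and continuing uniformly without backtracking. Let $w$ be its second or third vertex, let $R$ record $Z$ at the earlier vertices, and let $Z'=Z$. The law of $w$ has atoms $O(1/n)$, and atoms $O(1/D)$ given the earlier vertices. So the expectation of (3.4) is $o(1)+O(n/(Ds))=o(1)$.

By Pinsker's inequality and Lemma 3.3, with probability $1-o(1)$ the conditional law over the random path satisfies (I1)–(I3) up to $o(1)$. Its $\omega$-marginal is also $o(1)$-close to that of $\mu$. By compactness it is $o(1)$-close to an ideal law.

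*Conclusion.* For typical $F$ and $w$, the last statement applies to all but an $o(1)$ fraction of the paths centred at $w$. The dominant colours and the types in these ideal laws agree, since they can be read from the law of $Z_w$. Now (a) follows from Chebyshev's inequality, as $p_*>0.53$. Part (b) follows from Lemma 3.2(i). ∎

## 4 From local colours to giant clusters

Fix a model in $\mathcal M_{1,\ge p}(\mathbb L\times G)$, where $p\ge p_*$ and $\mathbb L$ is $\mathbb Z^2$ or a slab of $\mathbb Z^3$. We use a *reference graph* $G'\subseteq G$ and a random end $v$ of a uniform edge of $G'$, both chosen independently of the model.

If $G$ is an expander, let $G'=G$ and give $v$ the stationary distribution.

If $G=Q_N$, view its vertices as subsets of $[N]$. Let $I_k$ be the $k$-regular incidence graph between the points and the axis-parallel lines of $[k]^k$. Distinct elements $a_{i,j}\in[N]$, for $i,j\in[k]$, embed $I_k$ in $Q_N$. A point $y$ maps to $\{a_{i,y_i}:i\in[k]\}$, and the line through $y$ in direction $i$ maps to this set without $a_{i,y_i}$.

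Let $G'$ be a uniformly random such copy of $I_{k+2}$, and let $v$ be a uniform point of it. Thus $v$ is a uniform $(k+2)$-set. In $Q_N$, the type and local colour of $(x,J)$ are always defined using only the neighbours $(x,J\setminus\{i\})$.

**Lemma 4.1.** *Let $\eta,\phi>0$. Let $G$ be a $(D,\phi)$-expander with $D$ large, or $Q_N$ with $k$ large and $N$ large in terms of $k$. Each $x\in\mathbb L$ can be given a type and a probability measure $\pi_x$ on its fibre, both deterministic, with the following property. For each vertex, edge or square $W$ of $\mathbb L$ and each random colouring $\sigma$ of $W\times G$, with probability at least $1-\eta$:*

(F1) *each $x\in W$ has a colour $\bar\sigma(x)$ of $\pi_x$-mass greater than $1/2$;*

(F2) *if $x$ lies in a $\bar\sigma$-bichromatic edge, then $g(x,v)=\bar\sigma(x)$ and $(x,v)$ has the type of $x$.*

*For expanders this remains true after conditioning on any event of probability at least $e^{-\gamma|G|}$, where $\gamma=\gamma(\eta,\phi)>0$.*

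### 4.1 Proof of Lemma 4.1 for expanders

Let $\pi_x$ be the stationary distribution, and give $x$ a type carrying at least half of its mass. The *pattern* at $w\in V(G)$ consists of $g(\cdot,w)$ and the types of the ends of its bichromatic edges.

By Proposition 3.4 and Markov's inequality, with probability at least $1-\sqrt\varepsilon$ the patterns are defined and equal across all but a $\sqrt\varepsilon$ fraction of the edges. By expansion, one pattern then has stationary mass $1-O_\phi(\sqrt\varepsilon)$. Its colour at $x$ has $\pi_x$-mass at least $0.52-O_\phi(\sqrt\varepsilon)$. Both claims follow when $\varepsilon$ is small. ∎

### 4.2 Proof of Lemma 4.1 for hypercubes

Here a barrier may run through a single fibre, so we represent each fibre by its highest vertices. Take $1/N\ll\zeta\ll1/k\ll\varepsilon\ll\eta$.

Give $x$ type $\mathsf S$ if there is a set $O_x$ with $|O_x|\le2$ such that $(x,O_x\cup J)$ has type $\mathsf S$ for at least a $\zeta$ fraction of the $(k+1)$-sets $J\subseteq[N]\setminus O_x$. In that case a *representative* $R_x$ is a uniform choice among these sets $O_x\cup J$ of type $\mathsf S$. Otherwise give $x$ type $\mathsf T$, put $O_x=\varnothing$, and let $R_x$ be a uniform $(k+2)$-set. Let $\pi_x$ be the law of $R_x$ with a uniform element removed.

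Fix $W$ and $\sigma$. Put $\Omega=\bigcup_{x\in W}O_x$, and call $|J\setminus\Omega|$ the *level* of $J$. Let $V$ be the set of the $O(N^{k+3})$ vertices of $W\times Q_N$ with level in $[k,k+3]$. Choose $\Pi\subseteq V$ as in (3.2) with $s=N^{k-2}$, and let $F=(\Pi,g|_\Pi)$. Here "undefined" counts as a fourth value of $g$.

Let $\hat g(w)$ be a most likely value of $g(w)$ given $F$. Call a square *settled* if $\hat g$ is defined and admissible on it, and $\mathbb P(g(w)\ne\hat g(w)\mid F)\le50\varepsilon$ at each of its vertices.

**Claim.** *Let $a_1,\dots,a_K$ be independent uniform elements of $[N]\setminus\Omega$, with $K\le9(k+2)$. Let $\mathcal D$ be the family of subsets of $\Omega\cup\{a_1,\dots,a_K\}$ with level in $[k,k+3]$. With probability $1-o(1)$ as $N\to\infty$, every square of $W\times\mathcal D$ is settled.*

*Proof.* The number of squares is bounded, so fix one. After renumbering, its four sets all contain $a_1,\dots,a_k$. Suppose it is unsettled with probability at least a constant $\xi>0$.

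Replace each of $a_1,\dots,a_k$ by $k$ independent samples. By repeated use of Hölder's inequality, as in Erdős's box theorem [6], all $k^k$ resulting squares are unsettled with probability at least $\xi^{k^k}$. With probability $1-o(1)$, these squares lie over the points of a copy of $C_4\times I_k$ with two further properties.

- Given $F$, the law of $\omega$ on the copy is $o(1)$-close to its original law. This is Lemma 3.3 with $\lambda=O(N^{1-k})$ and expected relative entropy $O(N^{k-2})$.
- Given $F$, the local colours at any two points differing in exactly six coordinates are $o(1)$-close to independent. Indeed, by (3.2) their expected mutual information is $O(N^{-6}|V|/s)=O(1/N)$.

Fix $F$ and a copy with all these properties. After a coupling that fails with probability $o(1)$, Proposition 3.4 applies to the copy. At most $11$ of the neighbours defining a local colour or type lie outside the copy, and the margins in (a) and (b) absorb them.

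So at a uniform point, $g$ is defined and admissible with probability at least $1-\varepsilon-o(1)$. Changing six random coordinates traverses twelve uniform edges of $I_k$, and so changes $g$ with probability at most $12\varepsilon+o(1)$. By near independence, each of the four local colours differs from $\hat g$ with probability at most $12\varepsilon+o(1)$, on average over the point. At some point the five failure probabilities sum to at most $50\varepsilon$. Its square is settled, a contradiction. ∎

Sample $v$ and two representatives $R_x,R'_x$ for each $x\in W$, all independently. Outside an event of probability $o(1)$, their randomly chosen elements are distinct, avoid $\Omega$, and have bounded joint density with respect to uniform sampling. So the Claim applies to the family $\mathcal D$ that they generate.

If $x$ has type $\mathsf T$, then a representative of $x$, and each of its neighbours in $\mathcal D$, is up to $o(1)$ a mixture of sets $O\cup J$ with $|O|\le2$ and $J$ a uniform $(k+1)$-set. With probability $1-O(k\zeta)$, they all have type $\mathsf T$ in the fibre of $x$. Assume this, and that all squares are settled. Then a representative of $x$ has the type of $x$, whichever that is. Also no edge of $\{x\}\times\mathcal D$ rises from it under $\hat g$.

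Any two sets in $\mathcal D$ of level $k+1$ or $k+2$ are joined by a geodesic within those levels. We show that along such a geodesic $J_0,J_1,\dots$ from a representative, the height in its fibre never exceeds its starting value. Suppose it first does so at $J_r=J_{r-1}\triangle\{j\}$. Apply Lemma 3.1 to the rails $(J_i)_{i<r}$ and $(J_i\triangle\{j\})_{i<r}$. This gives a rising edge at $J_0$, a contradiction. The same holds after merging two colours.

Apply this in both directions between $R_x$ and $R'_x$. Their heights agree, so by parity their colours agree after every merger. Hence $\hat g(x,R_x)=\hat g(x,R'_x)$.

Next let $xy$ be an edge with $\hat g(x,R_x)\ne\hat g(y,R_y)$, and merge two colours so that these remain distinct. Consider the ladder over a geodesic from $R_x$ to $R_y$. Its rails have their maximum heights at $(x,R_x)$ and $(y,R_y)$, and these maxima differ in parity. Say the second is larger. By Lemma 3.1, the edge from $x$ to $y$ rises over $R_x$.

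Apply Lemma 3.1 again, along a geodesic from $R_x$ to $v$. We find that $(x,v)$ and $(y,v)$ have the types and merged colours of $(x,R_x)$ and $(y,R_y)$. Using both possible mergers, the original colours agree too.

Finally, $g=\hat g$ at all sampled sets with probability $1-O(\varepsilon)$. Given $\sigma$, the values $g(x,R_x)$ and $g(x,R'_x)$ are independent and identically distributed. So with probability $1-O(\varepsilon)$, the value $g(x,R_x)$ is a colour of conditional probability at least $0.99$. That colour has $\pi_x$-mass at least $0.99\cdot0.52>1/2$. This proves (F1) and (F2). ∎

### 4.3 Faults and leaks

A *giant* of $x$ is an open cluster of its fibre with $\pi_x$-mass greater than $1/2$. A square of $\mathbb L$ is *faulty* if, for $W$ equal to the square or one of its edges or vertices, some colouring of $W\times G$ has $\bar\sigma$ undefined or inadmissible.

In a square that is not faulty, every fibre has a giant. Otherwise its clusters could be split into three classes of mass at most $1/2$. Moreover, any edge $xy$ of the square with ends of equal type is *linked*, meaning that the two giants are joined in $\{x,y\}\times G$.

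**Proposition 4.2.** *There are absolute constants $\beta,c_1>0$ such that, for each $\eta>0$ and for $G$ as in Lemma 4.1, types and measures can be chosen with the following properties.*

(i) *Each square is faulty with probability at most $\eta$. For expanders this probability is also at most $9e^{-\gamma|G|}$.*

(ii) *Let $W=tss't'$ be a square with $t,t'$ of type $\mathsf T$ and $s,s'$ of type $\mathsf S$. Let $\mathcal A$ be an event of probability at least $1-\beta$, determined by edges with no end in $\{t,s\}\times G$. Then*
$$\mathbb P(\mathcal A\text{ occurs, and }t',s'\text{ have giants joined in }W\times G)\ge c_1(p-p_*).$$

*Proof.* We may assume $\eta\le\beta$. Apply Lemma 4.1, and Proposition 3.4 on $G'$, with error $\eta/18$.

(i) If (F1) and (F2) hold and $g(\cdot,v)$ is admissible, then $\bar\sigma$ is admissible. For each of the nine choices of $W$, let $\sigma$ be an offending colouring whenever one exists. This shows that one exists with probability at most $\eta/9$. For expanders, if that probability were at least $e^{-\gamma|G|}$, conditioning on the event would give a contradiction.

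(ii) Call the displayed event $\mathcal L$. We may assume $\mathbb P(\mathcal L)\le\beta$. Then with probability at least $1-3\beta$, the square is not faulty and the giants of $t'$ and $s'$ are not joined. Consider three colourings:

- on $W\times G$, colour $1$ on the cluster of the giant of $t'$ and $2$ elsewhere;
- the same rule on $\{t',s'\}\times G$;
- on $\{t',s'\}\times G$, colour $2$ on the cluster of the giant of $s'$ and $1$ elsewhere.

Apply Proposition 3.4 to each. By (F2), with probability $1-O(\beta)$ the ideal law has dominant colour $1$ at $t,t'$ and $2$ at $s,s'$, with $t,t'$ as its $\mathsf T$-ends. Now use Lemma 3.2, average over $F$, and apply Markov's inequality.

For some $G'$, at least half the edges then satisfy (L1) on $\{t,s\}\times G'$ with error $O(\beta)$, and have the following two properties at each end $w$.

- Each of $ts$ and $t's'$ is closed over $w$ with probability at least $0.4$.
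- Outside an event of probability $O(\beta)$, if both are closed over $w$, then $tt'$ and $ss'$ are open over $w$, and $(t',w)$ and $(s',w)$ are joined to their respective giants in $\{t',s'\}\times G$.

These edges contain a subgraph $H$ of minimum degree at least $2m^2$. Let $\mathcal E_O$ be the event that $\mathcal A$ occurs and that, for each $w\in O$, both edges are closed and the stated connections exist. It has probability at least $0.16^m-O(m\beta)$. For small $\beta$, both (L1) and (L2) hold, and Theorem 2.1 applies. ∎

## 5 Proof of Theorems 1.2 and 1.3 and Corollary 1.4

We use the following consequence of [9]. For a site or bond process on $\mathbb Z^2$ with a fixed range of dependence, there is almost surely an infinite cluster if all marginals are close enough to $1$, and none if they are close enough to $0$. Distances in this section are $\ell_\infty$ distances.

### 5.1 Lower bound construction: proof of Theorem 1.2

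We alter the construction of [5] so that its annuli break into short pieces, and then add random edges. Give each $(x,v)$ an independent state, with probabilities depending on $\|x\|_\infty\bmod6$:

| residue | state $1$ | state $0$ | state $\star$ | dead |
|---|---|---|---|---|
| 0 | $0.9$ | | | $0.1$ |
| 1 | $\theta$ | $1-\theta$ | | |
| 2 | | $\sqrt{p_*}$ | $1-\sqrt{p_*}$ | |
| 3 | | $0.9$ | | $0.1$ |
| 4 | $1-\theta$ | $\theta$ | | |
| 5 | $\sqrt{p_*}$ | | $1-\sqrt{p_*}$ | |

Open an edge if its ends share a state in $\{0,1\}$, or if one end has strictly larger norm and state $\star$. The edge probabilities are $p_*$, $0.81$, $0.9\theta$ and $0.9\sqrt{p_*}$, all at least $p_*$.

A $\star$ has open degree at most one. So the interior of an open path has a single state, and it projects into an annulus $a\le\|x\|_\infty\le a+3$. The same holds on $\mathbb Z^d\times G$, which gives the lower bound in Theorem 1.3(ii).

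In $\mathbb Z^2$, a path of diameter at least $L+8$ in such an annulus crosses an $L\times4$ or $4\times L$ rectangle lengthwise. Let $n=|G|$. Each vertex avoids a given state with probability at least $0.1$. So a given state appears above all $L$ short cross-sections of a given rectangle with probability at most $(1-10^{-4n})^L$. Call the rectangle *unbroken* if this happens for state $0$ or state $1$.

Now add each edge independently with probability $\varepsilon$. Partition $\mathbb Z^2$ into $L\times L$ boxes. A box is *bad* if an added edge or an unbroken rectangle lies within distance $3L$ of it. This has probability
$$O\big(L^2\big((1-10^{-4n})^L+n^2\varepsilon\big)\big).$$
Take $L=K10^{5n}$ and $\varepsilon=(KL^2n^2)^{-1}$, with $K$ a large absolute constant. Then the bad boxes do not percolate. Every box visited by an infinite open path is bad, so there is no such path. The edge probabilities are at least $p_*+(1-p_*)\varepsilon\ge p_*+e^{-Cn}$. ∎

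### 5.2 Upper bound in the plane: Theorem 1.3(i) for expanders

Let $n=|G|$, $L=\lceil e^{\gamma n/3}\rceil$ and $p=p_*+L^{-1/2}$. Partition $\mathbb Z^2$ into $L\times L$ blocks. Let $\Sigma$ be the union of two adjacent blocks. Its *cross-sections* are the sets of edges between consecutive layers parallel to the common boundary of the blocks.

Call $\Sigma$ *good* if it has no faulty square, and every cross-section with only $\mathsf T$ on one side and only $\mathsf S$ on the other has an edge whose giants are joined in $\Sigma\times G$. Apply Proposition 4.2 to disjoint squares, with $\mathcal A$ the sure event. The probability that $\Sigma$ is not good is at most
$$O(L^2e^{-\gamma n})+2L(1-c_1L^{-1/2})^{\lfloor L/2\rfloor}=o(1).$$
So almost surely there is an infinite path of blocks in which all consecutive pairs are good.

Take any colouring with two colours. On a good $\Sigma$, the colours $\bar\sigma$ of the giants have a height function $h$. For a rectangle $\Lambda\subseteq\Sigma$, put $h^*(\Lambda)=\max_\Lambda h$. The *top colour* of $\Lambda$ is the colour of the maximisers. It does not depend on $\Sigma$ or on the choice of $h$.

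Grow one of the two blocks to $\Sigma$, one layer at a time. If $h^*$ increased at some step, Lemma 3.1 would give a cross-section all of whose edges rise in the same direction. Goodness excludes this. Hence the two blocks have the same top colour.

Now give colour $1$ to the clusters meeting the fibres of the first block on the path, and colour $2$ to all others. Infinitely many blocks have top colour $1$. So one of the finitely many clusters of colour $1$ is infinite. ∎

### 5.3 Upper bound in slabs

**Theorem 5.1.** *Let $G$ satisfy Proposition 4.2 with a sufficiently small absolute constant $\eta$, and let $P_M$ be the path on $M$ vertices. For all large $M$,*
$$p_{1,c}(\mathbb Z^2\times P_M\times G)\le p_*+e^{-M/40}.$$

The argument follows Section 5.2, but faulty squares now have positive density and we must work around them. An *animal* is a finite subset of $\mathbb Z^3$ that is connected under steps of distance $1$. We use two known facts.

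**Toom's lemma** ([14, 4]; see the Explanation Tree Lemma in [8]). *Let $X\subseteq\mathbb Z^3$ be finite. Let $\overline X$ be the smallest superset of $X$ that contains $x$ whenever it contains two of $x+e_1,x+e_2,x+e_3$. Then each $x\in\overline X$ lies in an animal $A$ with $|A|\le4|A\cap X|$.*

This is the north-east-centre rule, with time $-(x_1+x_2+x_3)$. The set $\overline X$ lies in the bounding box of $X$. By nearest-point projection we may take $A$ in that box too.

**Boundary connectivity** [13]. *In $\mathbb Z^d$ or a box of $\mathbb Z^d$, the part of the outer vertex boundary of a finite connected set that is visible from a given outside vertex, or from infinity, is connected under steps of distance $1$.*

*Proof of Theorem 5.1.* Put $\ell=\lfloor M/9\rfloor$, $L=\lceil e^{\ell/3}\rceil$ and $p=p_*+e^{-\ell/4}$. Partition the layers $3\ell+1,\dots,6\ell$ into $L\times L\times3\ell$ blocks. Let $\Sigma$ be the union of two adjacent blocks.

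*Step 1: faults are sparse.* A *fault* is a vertex of a faulty square. A *$\kappa$-animal* is an animal in which at least a $1/\kappa$ fraction of the vertices are faults. Let $\mathcal B_\kappa$ be the union of all $\kappa$-animals with fewer than $\ell$ vertices. Call $\Sigma$ *clean* if its $10\ell$-neighbourhood contains no $10^4$-animal with at least $\ell$ vertices.

Any $r$ given vertices are all faults with probability at most $(12\eta)^{r/27}$. At most $(26e)^r$ animals of size $r$ contain a given vertex. So for small $\eta$,
$$\mathbb P(y\in\mathcal B_{10^4})\le\beta/2,\qquad\mathbb P(\Sigma\text{ is not clean})=O(L^2\ell e^{-\ell})=o(1).$$

If $\Sigma$ is clean and $\kappa\le2500$, the following hold for sets coming within distance $2\ell$ of $\Sigma$.

(B1) A vertex within distance $1$ of $\mathcal B_\kappa$ lies in $\mathcal B_{2\kappa}$.

(B2) An animal contained in $\mathcal B_\kappa$ has diameter less than $\ell$, and its bounding box lies in $\mathcal B_{4\kappa}$.

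For (B1), add the vertex to a $\kappa$-animal. For (B2), join two of its points by a minimal chain of touching $\kappa$-animals, each of size less than $\ell$. No vertex is in three of them, so their union is a $2\kappa$-animal. Applying this within distance $\ell$ of a point near $\Sigma$, cleanness bounds the diameter. Now take two points at maximum distance, and add a shortest path to any chosen point of the bounding box. This at most doubles the size.

Call a vertex *safe* if it is outside $\mathcal B_{400}$, and *deep* if it is outside $\mathcal B_{1600}$. In a two- or three-dimensional box of $\Sigma$ with sides at least $3\ell$, any two deep vertices are joined by a safe path. Otherwise an animal of unsafe vertices would separate them. By (B2), its bounding box avoids both vertices and is too small to disconnect the box.

*Step 2: heights.* Let $\Sigma$ be clean, and take a colouring with two colours. Define $\bar\sigma$ arbitrarily at fibres with no giant.

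The rises have nonzero circulation only around faulty squares. Let $K$ be a maximal animal of faults meeting $\Sigma$. Then $|K|<\ell$, so $K$ is away from the boundary of the slab. Let $B(K)$ be its bounding box, enlarged by $1$.

The circulations around the squares of $K$ have zero total flux through every unit cube. The relative cohomology group $H^2(B(K),\partial B(K);\mathbb Z)$ of a three-dimensional box vanishes. So these circulations can be cancelled by integer changes to the rises inside $B(K)$. Do this for each $K$. We obtain an integer function $h$ on $\Sigma$ whose increments equal the rises on every edge not contained in some $B(K)$.

Let $X$ consist of the vertices on the twelve edges of each box $B(K)$. Then $\overline X$ contains every $B(K)$. Each box contributes at most $36|K|$ vertices to $X$, and these lie with $K$ in an animal of size at most $40|K|$. Adding the relevant such animals to the one given by Toom's lemma shows that $\overline X\subseteq\mathcal B_{200}$. The same holds for every choice of signs of $e_1,e_2,e_3$.

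For a box $\Lambda\subseteq\Sigma$ with sides at least $3\ell$, let $h^*(\Lambda)$ be the maximum of $h$ on $\Lambda\setminus\mathcal B_{200}$. This maximum is attained at a deep vertex. To see this, start at a maximiser and orient the axes towards the farther faces of $\Lambda$. A vertex outside $\overline X$ has two forward neighbours outside $\overline X$, and by admissibility at most one of them is lower. So there is a path of diameter $\ell$ in $\Lambda$ along which $h$ does not decrease. By (B2), it contains a deep vertex.

The *top colour* of $\Lambda$ is the colour of its deep maximisers. Deep vertices are joined by safe paths in $\Lambda$, so this colour is well defined and does not depend on $h$ or $\Sigma$.

Suppose that $h^*$ increases when a new layer $\Gamma$ is added to $\Lambda$ in direction $e$. Apply Lemma 3.1 along safe paths in $\Gamma$, whose translates by $-e$ avoid $\mathcal B_{200}$ by (B1). We obtain:
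$$\text{for every deep }y\in\Gamma,\text{ the edge from }y-e\text{ to }y\text{ has rise }+1.\tag{5.1}$$

*Step 3: leaks exclude (5.1).* Take $y\in\Gamma$ at middle height and at distance at least $2\ell$ from the vertical sides of $\Gamma$. Let $y'$ be a horizontal neighbour of $y$ in $\Gamma$. Let $\mathcal A_y$ be the event that $\Gamma$ contains a path from $y'$ to distance $\ell$, avoiding $y$, whose edges and their translates by $-e$ are all linked. Let $\mathcal C_y$ be the event $y\notin\mathcal B_{10^4}$.

If $y,y'$ have type $\mathsf S$ and $y-e,y'-e$ have type $\mathsf T$, put
$$E_y=(\mathcal C_y\setminus\mathcal A_y)\cup\big(\mathcal A_y\cap\{\text{the giants of $y'$ and $y'-e$ are joined over this square}\}\big).$$
Otherwise put $E_y=\mathcal C_y$. In the first case, if $\mathbb P(\mathcal A_y)<1-\beta$ then $\mathbb P(E_y)\ge\beta/2$, and if not then Proposition 4.2(ii) applies. So for large $M$ we always have $\mathbb P(E_y)\ge c_1e^{-\ell/4}$.

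We claim that for clean $\Sigma$, the event $E_y$ contradicts (5.1). On $\mathcal C_y$, both $y$ and $y'$ are deep by (B1). There is also a deep path in $\Gamma$ from $y'$ to distance $\ell$ that avoids $y$. Otherwise an animal in $\mathcal B_{1600}\cup\{y\}$ would surround $y'$, and (B1) or (B2) would put $y$ in $\mathcal B_{6400}$. So (5.1) and $\mathcal C_y$ together force both the stated types and $\mathcal A_y$.

It remains to consider the event that $\mathcal A_y$ holds and the two giants are joined. The path in $\mathcal A_y$ contains a deep vertex $z$, by (B2). The giants of $z$ and $z-e$ are then joined, contrary to (5.1). This proves the claim.

*Step 4: conclusion.* The event $E_y$ depends only on fibres within distance $\ell+2$ of $y$. So each layer has at least $L/(4\ell)$ independent such events. Call $\Sigma$ *good* if it is clean and some $E_y$ occurs for every cross-section and both directions $e$. This fails with probability at most
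$$o(1)+4L\big(1-c_1e^{-\ell/4}\big)^{L/(4\ell)}=o(1).$$
Goodness has a bounded range of dependence on the lattice of blocks. The two blocks of a good $\Sigma$ have the same top colour under every colouring with two colours. We conclude as in Section 5.2. ∎

### 5.4 The remaining statements

*Proof of Theorem 1.3.* Fix $N_0$ so that Theorem 5.1 applies to $Q_{N_0}$. Hypercubes have Hamilton paths, so $Q_N$ contains $P_M\times Q_{N_0}$ with $M=2^{N-N_0}$. This proves (i) for hypercubes. Expanders were treated in Section 5.2.

For (ii), note that $\mathbb Z^d$ contains every slab when $d\ge3$. Let $M\to\infty$ in Theorem 5.1, and use the lower bound from Section 5.1. ∎

*Proof of Corollary 1.4.* We have $qn\to\infty$. Otherwise Turán's theorem would give independent sets of linear size along a subsequence, contradicting pseudorandomness.

Disjoint sets satisfy $e(U,U')=q|U||U'|+o(qn^2)$. It follows that only $o(n)$ vertices have degree above $2qn$. Let $V'$ be the set of all other vertices. Take a maximal $U\subseteq V'$ with
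$$|U|\le2n/3\qquad\text{and}\qquad e(U,V'\setminus U)\le qn|U|/10.$$
Pseudorandomness forces $|U|=o(n)$. By maximality, $G_n[V'\setminus U]$ is a $(2qn,1/20)$-expander on $(1-o(1))n$ vertices. Apply Theorem 1.3 to this subgraph, and the lower bounds of Section 5.1 to $G_n$. ∎
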